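\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PO}{\mathcal P_{\Omega}}
\newcommand{\POc}{\mathcal P_{\Omega^c}}
\newcommand{\wM}{\widehat M}
\newcommand{\oM}{\overline M}
\newcommand{\wL}{\widehat\Lambda}
\newcommand{\F}{{\rm F}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calW}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{A Sharp Threshold for Nuclear Norm Matrix Completion under Staggered Adoption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Least squares with a nuclear norm penalty is a standard way to impute counterfactuals in a panel with staggered adoption, but it has not been known when it works. We show that one number decides the matter. At each adoption date, add the Gram matrix of the loadings of the units not yet treated to the Gram matrix of the factors seen so far. If these sums exceed the identity by a fixed margin, then for bounded rank the estimator attains the optimal rate, in Frobenius norm and entry by entry, with no condition on the singular values. If one sum has an eigenvalue below one, the error is at least a fixed fraction of the weakest signal, for every penalty and even without noise. For evenly spread loadings and factors, the condition is that the share of treated units stays below the share of elapsed time, and the bias beyond this threshold has a closed form. Rescaling the data restores the optimal rate whenever the usual overlap condition holds, and a debiased version is asymptotically normal once the signal dominates the noise. The threshold also extends to the estimator with unpenalized unit and time effects.
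\end{abstract}

\section{Introduction}

In a causal panel, the untreated outcome of a unit is unobserved once that unit adopts the treatment. Athey et al.\ (2021) proposed to impute these counterfactuals by least squares with a nuclear norm penalty on the full panel, and their estimator has become a standard tool. Its behavior is well understood when entries are missing at random. See, e.g., Cand\`es and Plan (2010), Koltchinskii et al.\ (2011), Negahban and Wainwright (2012), and Chen et al.\ (2020). Under staggered adoption the missing entries form a staircase, and much less is known. Choi and Yuan (2023) observe that the available error bound need not vanish when the numbers of units and periods are comparable. Yan and Wainwright (2024) note the absence of any optimality guarantee.

Later work has therefore changed the estimator. Choi and Yuan (2023) split the missing entries into small groups and solve one penalized problem for each group. Bai and Ng (2021), Agarwal et al.\ (2023), Yan and Wainwright (2024), and Bordino et al.\ (2026) apply spectral or matching methods to fully observed blocks. The entrywise guarantees of Choi and Yuan and of Yan and Wainwright allow fairly weak factors, but the smallest singular value must still exceed the noise level. Two basic questions remain. For which designs does the original estimator work? And does its entrywise accuracy need a signal strength condition?

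This paper answers both. Let $u_i$ and $v_s$ be the rows of the left and right singular vector matrices of the mean. The estimator succeeds or fails according to whether
\[
\sum_{i\text{ not yet treated after }t}u_iu_i^\top+\sum_{s\le t}v_sv_s^\top\ \succeq\ I
\qquad\text{at every adoption date }t .
\]
Without noise, this inequality is necessary and sufficient for exact recovery. If it holds with a margin, each counterfactual in an $N\times T$ panel of bounded rank is estimated at the rate $\sigma/\sqrt{\min\{N,T\}}$, whatever the singular values are and however many cohorts there are. If it fails, no choice of penalty helps. The failure occurs in ordinary designs with many never-treated units, and it can be removed by rescaling the data. One convex program then suffices for both estimation and inference.

The closest earlier results concern a single missing block. Cai et al.\ (2016, Remark 1) computed the minimum nuclear norm completion of the all-ones matrix and showed that it is wrong when the block is large. Capponi and Stojnic (2023, 2024) derived phase transitions and error formulas for that pattern. Farias et al.\ (2021) use related tangent space conditions to estimate an average effect under general intervention patterns.

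Our proofs rest on the fact that a matrix supported on a staircase is a causal linear map. The existence of a dual certificate is then an interpolation problem in a nest algebra, a subject developed by Lance (1969), Arveson (1975), and Katsoulis et al.\ (1993). We need a certificate with additional bounds, which we build by a recursion of the kind used in $H^\infty$ filtering (Hassibi et al., 1999). The entrywise analysis uses the leave-one-out idea (Abbe et al., 2020; Chen et al., 2020). We apply it to the singular vectors of the \emph{residual} of the convex program, which removes the need for an eigengap or a nonconvex proxy.

Section \ref{sec:main} states the threshold and the convergence rates. Section \ref{sec:inf} treats inference. Section \ref{sec:app} adds unit and time effects and discusses some common designs, and Section \ref{sec:conc} lists what remains open. The proofs are in the Appendix.

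We write $\|\cdot\|$, $\|\cdot\|_\F$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$ for the spectral, Frobenius, nuclear and entrywise maximum norms. A contraction is a matrix of spectral norm at most one. The standard basis vectors are $e_i$, and $[n]=\{1,\dots,n\}$. The map $\PO$ sets the entries outside $\Omega$ to zero. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\lesssim_\delta b$ if $C$ may be a polynomial in $1/\delta$. For symmetric matrices these symbols refer to the positive semidefinite order.

\section{Noisy Matrix Completion under Staggered Adoption}\label{sec:main}

Let $M=(m_{it})=U\Psi V^\top$ be the singular value decomposition of an $N\times T$ matrix of rank $r\ge1$. Denote its smallest nonzero singular value by $\psi_{\min}$ and the rows of $U$ and $V$ by $u_i^\top$ and $v_t^\top$. The incoherence parameter $\mu$ is the smallest number with $\|u_i\|^2\le\mu r/N$ and $\|v_t\|^2\le\mu r/T$ for all $i,t$.

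Unit $i$ is untreated up to period $\tau_i\in[T]$, so the observed set is $\Omega=\{(i,t):t\le\tau_i\}$. The distinct values of the $\tau_i$ are $t_1<\dots<t_D<t_{D+1}=T$ with $D\ge1$, and we put $t_0=0$. There are $N_0\ge1$ never-treated units, those with $\tau_i=T$, and $T_0=t_1$ periods before the first adoption. Write $n_0=\min\{N_0,T_0\}$. We observe $Y=\PO M+E$, where $E=(\epsilon_{it})$ vanishes outside $\Omega$. The estimator is
\begin{equation}\label{eq:est}
\wM=\argmin_A F_\lambda(A),\qquad F_\lambda(A)=\tfrac12\|\PO(Y-A)\|_\F^2+\lambda\|A\|_*,\qquad\lambda>0 .
\end{equation}
Several results hold for an arbitrary $E$. When $E$ is random, $M$ and $\Omega$ are held fixed, so adoption may depend on $M$ in any way. We say that $\epsilon_{it}$ has scale $\sigma_{it}$ if $\mathbb E\exp(s\epsilon_{it})\le\exp(s^2\sigma_{it}^2/2)$ for all real $s$.

Define
\[
R_t=\sum_{i:\tau_i>t}u_iu_i^\top,\qquad C_t=\sum_{s\le t}v_sv_s^\top,\qquad
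\delta=\min_{1\le d\le D}\lambda_{\min}(R_{t_d}+C_{t_d})-1 .
\]
We call $\delta\in[-1,1]$ the \emph{margin}. It does not involve the singular values. Suppose, for instance, that loadings and factors are evenly spread, in the sense that each sum above equals the identity times the fraction of terms that it contains. Then $\delta$ is the smallest gap, over adoption dates, between the share of elapsed time and the share of treated units.

\begin{theorem}\label{thm:exact}
The problem $\min\{\|A\|_*:\PO A=\PO M\}$ has a unique solution $\oM$, and
\[
\oM=M\quad\text{if and only if}\quad\delta\ge0 .
\]
The minimizer in \eqref{eq:est} is also unique for every $Y$ and $\lambda>0$.
\end{theorem}

\paragraph{Positive Margin.}
On one side of the threshold, the estimator behaves as if the panel were complete.

\begin{theorem}\label{thm:pos}
Assume that $\delta>0$.
\begin{itemize}
\item[(i)] For any $E$ and any $\lambda\ge12\|E\|/\delta^2$, we have $\|\wM-M\|_\F\le12\lambda r/\delta^3$. If in addition $\delta\ge3/4$, then $\|\wM-M\|_\F\le80\lambda\sqrt r$.
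\item[(ii)] Let the errors be independent with scales $\sigma_{it}$, and put $\sigma_{i\cdot}=\max_t\sigma_{it}$ and $\sigma_{\cdot t}=\max_i\sigma_{it}$. There is a constant $K$, bounded by a polynomial in $1/\delta$, with the following property. For any nonrandom $\lambda>0$, $x\ge1$, $\mathcal I\subseteq[N]$ and $\mathcal T\subseteq[T]$, with probability at least $1-(|\mathcal I|+|\mathcal T|)e^{-x}-\mathbb P(K\sqrt r\|E\|>\lambda)$,
\[
|\widehat m_{it}-m_{it}|\lesssim_\delta r^3\lambda\Big(\|u_i\|+\frac{\sigma_{i\cdot}\sqrt x}{\lambda}\Big)\Big(\|v_t\|+\frac{\sigma_{\cdot t}\sqrt x}{\lambda}\Big)
\quad\text{for all }(i,t)\in\mathcal I\times\mathcal T .
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:pos}
Assume that $\delta>0$ and that the errors are independent with scale $\sigma$. Let $C$ be a large enough constant depending on $\delta$. If $\lambda=C\sigma\sqrt{N+T}$, then with probability at least $1-2e^{-(N+T)}$,
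\[
\frac{\|\wM-M\|_\F}{\sqrt{NT}}\lesssim_\delta\frac{\sigma r}{\sqrt{\min\{N,T\}}} .
\]
If $\lambda=C\sigma\sqrt{r(N+T)\log(N+T)}$, then with probability at least $1-O((N+T)^{-9})$,
\begin{equation}\label{eq:sup}
\|\wM-M\|_\infty\lesssim_\delta\sigma\mu r^{9/2}\sqrt{\frac{\log(N+T)}{\min\{N,T\}}} .
\end{equation}
\end{corollary}

For bounded $r$, $\mu$ and $1/\delta$, and with $\lambda=C\sigma\sqrt{r(N+T)}$, Theorem \ref{thm:pos} also gives $\widehat m_{it}-m_{it}=O_p(\sigma/\sqrt{\min\{N,T\}})$ for a single entry. These are the optimal orders. An oracle that sees the whole panel and knows $U$ still faces a linear regression in each column, with total squared error $\sigma^2rT$ and variance $\sigma^2\|u_i\|^2$ for one entry. The same holds with rows and columns exchanged. Yan and Wainwright (2024) give a formal local lower bound for single entries.

The bound \eqref{eq:sup} has the same dependence on $N$ and $T$ as Theorem 2.1 of Choi and Yuan (2023), with a larger power of $r$. That theorem allows $o(\min\{N,T\})$ missing entries, bounds $\psi_{\min}$ from below, restricts the aspect ratio, and pays a power of the condition number. Here a constant fraction of the panel may be missing, and none of the other three restrictions is present. The subpanels of Choi and Yuan have margin close to one, which explains why their construction succeeds.

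\paragraph{Negative Margin.}
On the other side of the threshold, the failure does not depend on the noise or on tuning.

\begin{theorem}\label{thm:neg}
Assume that $\delta<0$. Then, for every $Y$ and every $\lambda>0$,
\[
\|\wM-M\|\ge\frac{|\delta|\psi_{\min}}4,\qquad
\|\POc(\wM-M)\|\ge\frac{|\delta|\psi_{\min}}4-\lambda-\|E\| .
\]
\end{theorem}

With strong factors, $\psi_{\min}\asymp\sqrt{NT}$, the root mean squared error is thus at least a constant times $|\delta|$. This includes penalties chosen by cross-validation. The next result identifies what is being estimated. Let $U_d$ collect the rows of $U$ with $\tau_i=t_d$, and $V_d$ the rows of $V$ with $t_{d-1}<t\le t_d$, for $d\le D+1$.

\begin{theorem}\label{thm:limit}
Let $\delta$ be arbitrary.
\begin{itemize}
\item[(i)] If $\lambda\ge2\|E\|$, then every $A$ with $F_\lambda(A)\le F_\lambda(\oM)$, and in particular $A=\wM$, satisfies
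\[
\|A-\oM\|_\F\lesssim\lambda rD+\sqrt{\lambda rD\|M\|_*}.
\]
\item[(ii)] Suppose that $U_d^\top U_d=p_dI$ and $V_d^\top V_d=q_dI$ with $p_d,q_d>0$ for all $d$. Call the polygon through the points $(\sum_{k\le d}q_k,\sum_{k\le d}p_k)$, $0\le d\le D+1$, the adoption curve. Let $\gamma_1\ge\dots\ge\gamma_{D+1}$ be the slopes of its least concave majorant over the successive intervals. If $\tau_i=t_d$ and $t_{k-1}<t\le t_k$ with $k>d$, then
\[
\overline m_{it}=\sqrt{\gamma_k/\gamma_d}\;m_{it}.
\]
\end{itemize}
\end{theorem}

When $r=1$, the only restriction in (ii) is positivity. For $D=1$ and the all-ones matrix, the formula reduces to that of Cai et al.\ (2016). Part (i) also settles the boundary case: with strong factors and bounded $r$ and $D$, the estimator is consistent at $\delta=0$.

As an example, let $M$ be the all-ones matrix. Suppose that $40\%$ of the units adopt after one fifth of the periods, $30\%$ adopt after one half, and $30\%$ never adopt. The slopes are $2$, $1$ and $0.6$. Whenever $2\|E\|\le\lambda=o(\sqrt{NT})$, the late counterfactuals of the first cohort converge in mean square to $\sqrt{0.3}\approx0.55$ instead of $1$. By part (i), this remains so if we impose $\|A\|_\infty\le1$, and it remains so when $N/T\to\infty$. Choi and Yuan (2023) summarize the guarantee of Athey et al.\ (2021) as a root mean squared error of order $\sqrt{T/N}+\sqrt{1/T}$, up to logarithms. The example shows that no such bound can hold over all designs with a fixed share of never-treated units.

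\paragraph{General Designs.}
The margin changes when rows and columns are rescaled, so a failing design can be repaired. Assume the overlap condition
\begin{equation}\label{eq:overlap}
\frac N{N_0}\sum_{i:\tau_i=T}u_iu_i^\top\succeq c_0I,\qquad
\frac T{T_0}\sum_{t\le T_0}v_tv_t^\top\succeq c_0I,\qquad0<c_0\le1 .
\end{equation}
This is the lower half of condition (iv) of Choi and Yuan (2023). Let $W_1$ be the diagonal matrix that multiplies the never-treated rows by $\rho_1=\sqrt{7N/(c_0N_0)}$ and leaves the other rows unchanged. Let $W_2$ likewise multiply the first $T_0$ columns by $\rho_2=\sqrt{7T/(c_0T_0)}$. Apply \eqref{eq:est} to $W_1YW_2$, undo the scaling, and call the result $\wM^{\rm w}$. Weighted nuclear norms were introduced for nonuniform random sampling by Salakhutdinov and Srebro (2010). See also Negahban and Wainwright (2012).

\begin{corollary}\label{cor:w}
Assume \eqref{eq:overlap} and that the errors are independent with scale $\sigma$. Let $C$ be a large enough absolute constant. If $\lambda=Cc_0^{-1}\sigma\sqrt{NT/n_0}$, then with probability at least $1-8e^{-n_0}$,
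\[
\frac{\|\wM^{\rm w}-M\|_\F^2}{NT}\lesssim\frac{\sigma^2r}{c_0^2\,n_0}.
\]
If $\lambda=Cc_0^{-1}\sigma\sqrt{rNT\log(N+T)/n_0}$, then with probability at least $1-O((N+T)^{-9})$,
\[
\|\wM^{\rm w}-M\|_\infty\lesssim\frac{\sigma\mu r^{9/2}}{c_0}\sqrt{\frac{\log(N+T)}{n_0}} .
\]
\end{corollary}

No sign is assumed for $\delta$, and $N_0/N$ and $T_0/T$ may tend to zero. When they and $c_0$ are bounded below, the Frobenius bound has the oracle order in $r$ as well as in $N$ and $T$.

\section{Debiasing and Statistical Inference}\label{sec:inf}

The same fit can be used for inference. Fix a missing entry $(i,t)$. Let $\widehat U$ and $\widehat V$ hold the top $r$ singular vectors of the fit to $W_1YW_2$, with rows $\widehat u_j^\top$ and $\widehat v_s^\top$. The unweighted case $W_1=I$, $W_2=I$ is included. Let $Q$ be the coordinate projection onto the units untreated in period $t$, and $P$ that onto the periods $s\le\tau_i$. Define
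\[
\widehat\omega=Q\widehat U(\widehat U^\top Q\widehat U)^{-1}\widehat u_i,\qquad
\widehat\nu=P\widehat V(\widehat V^\top P\widehat V)^{-1}\widehat v_t,
\]
and
\[
\check m_{it}=\widehat\omega^\top W_1Ye_t+e_i^\top YW_2\widehat\nu-\widehat\omega^\top W_1YW_2\widehat\nu .
\]
This is the doubly weighted form of Arkhangelsky et al.\ (2021), and it involves only observed entries. Let $\widehat\sigma^2$ be the mean squared residual, in the original scale, over the never-treated units and the first $T_0$ periods. Put $\widehat{\mathcal V}=\widehat\sigma^2(\|W_1\widehat\omega\|^2+\|W_2\widehat\nu\|^2)$.

\begin{theorem}\label{thm:clt}
Let the errors be i.i.d.\ with variance $\sigma^2$ and scale $O(\sigma)$, and let $n_0\to\infty$. Assume that
\begin{itemize}
\item[(i)] $r$ and $\mu$ are bounded, and $N\|u_i\|^2$ and $T\|v_t\|^2$ are bounded away from zero;
\item[(ii)] either $\delta$ is bounded away from zero and positive and no weights are used, or \eqref{eq:overlap} holds with $c_0$ bounded away from zero and the weights of Corollary \ref{cor:w} are used;
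\item[(iii)] $\lambda=C\sigma\sqrt{NT/n_0}$ for a large enough constant $C$, and $\psi_{\min}/\lambda\to\infty$.
\end{itemize}
Then $\widehat{\mathcal V}^{-1/2}(\check m_{it}-m_{it})$ converges in distribution to $\mathcal N(0,1)$, and $\widehat{\mathcal V}$ is of order $\sigma^2/n_0$. If no weights are used, or if $D=1$, then
\[
\widehat{\mathcal V}=(1+o_p(1))\,\sigma^2\big(u_i^\top R_{t-1}^{-1}u_i+v_t^\top C_{\tau_i}^{-1}v_t\big).
\]
\end{theorem}

The last expression is the variance that Choi and Yuan (2023) obtain for one entry. When $N_0\asymp N$ and $T_0\asymp T$, the signal requirement is $\psi_{\min}/(\sigma\sqrt{N+T})\to\infty$. It involves no logarithm, condition number or aspect ratio.

\section{Application to Causal Panel Data Models}\label{sec:app}

\paragraph{Unit and Time Effects.}
Athey et al.\ (2021) recommend leaving additive effects unpenalized. Call a matrix of the form $\alpha\mathbf 1^\top+\mathbf 1\beta^\top$ additive. Their estimator is $\wM^{\rm fe}=\widehat L+\widehat G$, where $(\widehat L,\widehat G)$ minimizes $\frac12\|\PO(Y-L-G)\|_\F^2+\lambda\|L\|_*$ over all $L$ and all additive $G$.

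In this section, $U$, $V$, $r$, $\mu$ and $\psi_{\min}$ refer to $M$ after its row and column means are removed. Define $\delta_{\rm c}$ as we defined $\delta$, but center the vectors within each of the sums $R_t$ and $C_t$. For example, $C_t$ becomes $\sum_{s\le t}(v_s-\bar v)(v_s-\bar v)^\top$ with $\bar v=t^{-1}\sum_{s\le t}v_s$. Let $\calD A$ be the additive matrix that best fits $A$ on $\Omega$ in least squares. Thus $\calD E$ is the error that difference-in-differences imputation makes when the additive model is true.

\begin{proposition}\label{prop:fe}
Assume that $n_0\ge2$.
\begin{itemize}
\item[(i)] If $\delta_{\rm c}<0$, then $\|\wM^{\rm fe}-M\|\ge|\delta_{\rm c}|\psi_{\min}/4$ for every $Y$ and $\lambda>0$.
\item[(ii)] If $\delta_{\rm c}>0$ and $\lambda\ge12\|E-\PO\calD E\|/\delta_{\rm c}^2$, then
\[
\|\wM^{\rm fe}-M-\calD E\|_\F\le48\sqrt{\frac{NT}{N_0T_0}}\;\frac{\lambda r}{\delta_{\rm c}^3}.
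\]
\item[(iii)] If $\delta_{\rm c}>0$ and the errors are i.i.d.\ $\mathcal N(0,\sigma^2)$, then the conclusion \eqref{eq:sup} holds for $\POc(\wM^{\rm fe}-M-\calD E)$, with $\delta_{\rm c}$ in place of $\delta$ and an extra factor $\log(eN/N_0)\log(eT/T_0)$.
\end{itemize}
\end{proposition}

\paragraph{Unit-Specific Trends.}
Centering matters most for trending factors. If units follow their own linear trends, then $v_s\propto s-(T+1)/2$, and the centered $C_t$ equals $(t^3-t)/(T^3-T)$. Suppose that the treated units have the same distribution of slopes as the others. In a block design, the threshold is then asymptotically
\[
\text{share of treated units}=(T_0/T)^3 .
\]
With adoption in the middle of the sample, the estimator is inconsistent once the treated share is fixed above one eighth.

\paragraph{The Tick Size Pilot Program.}
In the data of Choi and Yuan (2023), $735$ of $1{,}461$ stocks are controls and $253$ of $505$ days precede the pilot. If loadings and factors were evenly spread, the margin $\delta$ of the control outcomes would be about $0.004$. The three panels that they form for treated outcomes have at most $254$ fully observed stocks, and their margins would be below $-0.3$. Under this benchmark, the unweighted estimator fails on those three panels, so some device such as subgrouping or rescaling is indeed needed.

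\section{Concluding Remarks}\label{sec:conc}

Under staggered adoption, the accuracy of nuclear norm regularization is governed by the margin and not by the strength of the factors. Several questions remain open. For small positive margins, our Frobenius bound has $r$ where the oracle has $\sqrt r$, and we have not optimized the powers of $r$ and $1/\delta$ in the entrywise bound. The entrywise results assume a nonrandom penalty and, with additive effects, Gaussian errors. Theorem \ref{thm:clt} takes $r$ as known. Finally, Corollary \ref{cor:w} gives one rate for all entries, whereas subgrouping can do better for an entry that has far more than $N_0$ untreated peers or far more than $T_0$ past periods.

\appendix
\begin{center}{\Large APPENDIX}\end{center}

\section{Main tools}

Order the units so that $\tau_1\ge\dots\ge\tau_N$. Then $\Omega$ is a Young diagram, and its transpose is again a staggered design. The sets $\{i:\tau_i\le t_d\}\times\{t:t>t_d\}$ are the maximal missing rectangles, so transposition preserves $\delta$. Every statement about rows therefore has a counterpart for columns.

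Let $P_t$ be the coordinate projection onto the periods $s\le t$, and $Q_t$ that onto the units with $\tau_i>t$. Put $P_\circ=P_{t_1}$, $Q_\circ=Q_{t_D}$, $C_\circ=V^\top P_\circ V$ and $R_\circ=U^\top Q_\circ U$. Since $R_t,C_t\preceq I$, we have
\begin{equation}\label{eq:anchor}
R_\circ\succeq\delta I,\qquad C_\circ\succeq\delta I .
\end{equation}

For $A$ with compact singular value decomposition $U_A\Sigma V_A^\top$, the \emph{balanced factors} are $X=U_A\Sigma^{1/2}$ and $Z=V_A\Sigma^{1/2}$. For a contraction $\Lambda$, let $B(A,\Lambda)=\|A\|_*-\ip\Lambda A$. Since $\|A\|_*=\|X\|_\F^2=\|Z\|_\F^2$,
\begin{equation}\label{eq:gap}
\begin{aligned}
2B(A,\Lambda)&=\|X-\Lambda Z\|_\F^2+(\|Z\|_\F^2-\|\Lambda Z\|_\F^2)\\
&=\|Z-\Lambda^\top X\|_\F^2+(\|X\|_\F^2-\|\Lambda^\top X\|_\F^2),
\end{aligned}
\end{equation}
and all four terms are nonnegative. The subgradients of the nuclear norm at $A$ are the contractions with $B(A,\Lambda)=0$. They satisfy $\Lambda Z=X$ and $\Lambda^\top X=Z$.

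We call a subgradient supported on $\Omega$ a \emph{certificate}. By convex duality, $A$ has minimum nuclear norm given its entries on $\Omega$ if and only if it has a certificate. Any minimizer $\wM$ of $F_\lambda$ has the certificate
\begin{equation}\label{eq:kkt}
\wL=\lambda^{-1}\PO(Y-\wM)=\lambda^{-1}\big(E-\PO(\wM-M)\big).
\end{equation}

We use two standard facts about independent variables of scale $\sigma$.
\begin{itemize}
\item[(F1)] An $n_1\times n_2$ matrix of them has norm $\lesssim\sigma(\sqrt{n_1}+\sqrt{n_2}+\sqrt x)$ with probability at least $1-2e^{-x}$ (Vershynin, 2018, Theorem 4.4.5).
\item[(F2)] The projection of a vector of them onto a fixed $k$-dimensional subspace has norm $\lesssim\sigma\sqrt{k+x}$ with probability at least $1-e^{-x}$ (Hsu et al., 2012).
\end{itemize}

\subsection{Triangularity and stability}

\begin{lemma}\label{lem:tri}
If $\Lambda$ is supported on $\Omega$ and $H$ on $\Omega^c$, then $\Lambda^\top H$ is strictly upper triangular. If a symmetric matrix $S$ is the sum of a strictly upper triangular matrix and a matrix $G$, then $\|S\|_\F\le\sqrt2\|G\|_\F$.
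\end{lemma}

\begin{proof}
A product $\Lambda_{is}H_{it}$ can be nonzero only if $s\le\tau_i<t$. For the second claim, $S$ and $G$ agree on and below the diagonal.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $\Lambda$ be a certificate for $A_0$. Then, for every $A$,
\[
\|A-A_0\|_\F\le\sqrt2\|\PO(A-A_0)\|_\F+4\sqrt{\|A\|\,B(A,\Lambda)} .
\]
\end{lemma}

\begin{proof}
Let $X,Z$ and $X_0,Z_0$ be balanced factors of $A$ and $A_0$. Put $\Delta=A-A_0$ and $S=ZZ^\top-Z_0Z_0^\top$. From $\Lambda^\top X_0=Z_0$ and $\Lambda Z_0=X_0$ we get
\[
S=\Lambda^\top\POc\Delta+\Lambda^\top\PO\Delta+(Z-\Lambda^\top X)Z^\top,\qquad
\Delta=\Lambda S+(X-\Lambda Z)Z^\top .
\]
By \eqref{eq:gap}, the last term in each identity has Frobenius norm at most $\sqrt{2\|A\|B(A,\Lambda)}$. Apply Lemma \ref{lem:tri} to the first identity and substitute in the second.
\end{proof}

\subsection{Construction of the certificate}

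\begin{lemma}\label{lem:cert}
If $\delta\ge0$, there is a contraction $\Lambda$ supported on $\Omega$ with $\Lambda V=U$, and hence a certificate for $M$. If $\delta>0$, we can take $\Lambda=UV^\top+\Lambda_\perp$ with
\[
U^\top\Lambda_\perp=0,\qquad\Lambda_\perp V=0,\qquad\|\Lambda_\perp\|\le1-\delta/6,\qquad\|\Lambda\|_\F^2\le2r/\delta .
\]
\end{lemma}

\begin{proof}
Let $\delta>0$ and $\kappa=1+\delta/2$. Define $G_0=0$ and
\[
G_d^+=G_{d-1}+V_d^\top V_d\quad(d\le D+1),\qquad G_d=G_d^+-\kappa U_d^\top U_d\quad(d\le D).
\]
For $1\le d\le D$ we have $G_d=C_{t_d}-\kappa(I-R_{t_d})\succeq(\delta/2)I$. Hence every $G_d^+$ is positive definite. Also $G_{D+1}^+=I-\kappa(I-R_\circ)\preceq R_\circ$.

We define $\Lambda$ by its action $b\mapsto a$. Split $b\in\mathbb R^T$ into blocks $b_d$ as the rows of $V$ are split, and $a\in\mathbb R^N$ into blocks $a_d$ as the rows of $U$ are split. Put $\theta_0=0$ and
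\[
\theta_d=(G_d^+)^{-1}(G_{d-1}\theta_{d-1}+V_d^\top b_d)\quad(d\le D+1),\qquad a_d=U_d\theta_d\quad(d\le D),
\]
\[
w=\sum_{d\le D}U_d^\top a_d,\qquad a_{D+1}=U_{D+1}R_\circ^{-1}(V^\top b-w).
\]
The map is linear and $a_d$ depends only on $b_1,\dots,b_d$, so $\Lambda$ is supported on $\Omega$. By construction $U^\top a=V^\top b$. If $b=V\theta$, then $\theta_d=\theta$ for all $d\ge1$, and $a=U\theta$. Thus $U^\top\Lambda=V^\top$ and $\Lambda V=U$.

The vector $\theta_d$ minimizes $(\theta-\theta_{d-1})^\top G_{d-1}(\theta-\theta_{d-1})+\|b_d-V_d\theta\|^2$. The minimum is nonnegative, which means that
\[
\theta_d^\top G_d^+\theta_d\le\theta_{d-1}^\top G_{d-1}\theta_{d-1}+\|b_d\|^2 .
\]
For $d\le D$, the left side equals $\theta_d^\top G_d\theta_d+\kappa\|a_d\|^2$. Summing gives
\begin{equation}\label{eq:energy}
\theta_d^\top G_d\theta_d\le\|b\|^2\quad(d\le D),\qquad
\kappa\sum_{d\le D}\|a_d\|^2+\theta_{D+1}^\top G_{D+1}^+\theta_{D+1}\le\|b\|^2 .
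\end{equation}
The recursion also gives $G_{D+1}^+\theta_{D+1}=V^\top b-\kappa w$. So, if $V^\top b=0$,
\[
\theta_{D+1}^\top G_{D+1}^+\theta_{D+1}=\kappa^2w^\top(G_{D+1}^+)^{-1}w\ge\kappa^2w^\top R_\circ^{-1}w=\kappa^2\|a_{D+1}\|^2 ,
\]
and then $\kappa\|a\|^2\le\|b\|^2$. This proves $\|\Lambda_\perp\|\le\kappa^{-1/2}\le1-\delta/6$, and so $\|\Lambda\|=1$.

For any $b$, each coordinate of $a$ has the form $u_i^\top\theta$ with $\|\theta\|^2\le2\|b\|^2/\delta$. For treated units this follows from \eqref{eq:energy}. For never-treated units it follows from $\theta^\top R_\circ\theta=\|a_{D+1}\|^2\le\|b\|^2$ and \eqref{eq:anchor}. Row $i$ of $\Lambda$ therefore has squared norm at most $2\|u_i\|^2/\delta$, and $\|\Lambda\|_\F^2\le2r/\delta$.

If $\delta=0$, add $r$ never-treated units and $r$ initial periods. Replace $U$ by $\sqrt\varepsilon I_r$ stacked on $\sqrt{1-\varepsilon}\,U$, and do the same for $V$. The new margin is $\varepsilon$. Restrict the resulting contraction to the original rows and columns. Any limit point as $\varepsilon\to0$ has the required properties.
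\end{proof}

\section{Proofs of the results in the main text}

\subsection{Proofs for Section \ref{sec:main}}

\noindent\textbf{Proof of Theorem \ref{thm:neg}.}
Let $A$ be any matrix with a certificate $\Lambda$, and let $X,Z$ be its balanced factors. Put $\Delta=A-M$ and $G=\Lambda V-U$.

Choose $t=t_d$ and a unit vector $c$ with $c^\top(R_t+C_t)c=1+\delta$. The numbers $\alpha=\|(I-Q_t)Uc\|$ and $\beta=\|P_tVc\|$ lie in $[0,1]$ and satisfy $\alpha^2-\beta^2=|\delta|$. Since $\Lambda$ is supported on $\Omega$, we have $(I-Q_t)\Lambda=(I-Q_t)\Lambda P_t$. Hence $\|Gc\|\ge\alpha-\beta\ge|\delta|/2$.

Next, $XX^\top\Lambda=A$ and $XX^\top=\Lambda A^\top$. Therefore
\[
XX^\top G+G\Psi=\Delta V-\Lambda\Delta^\top U,\qquad
G=\int_0^\infty e^{-sXX^\top}(\Delta V-\Lambda\Delta^\top U)e^{-s\Psi}\,ds .
\]
It follows that $\|G\|\le2\|\Delta\|/\psi_{\min}$, and so $\|\Delta\|\ge|\delta|\psi_{\min}/4$. Take $A=\wM$. The second claim follows because $\|\PO\Delta\|\le\lambda+\|E\|$ by \eqref{eq:kkt}. \hfill$\square$

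\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:exact}.}
Both problems have solutions by coercivity. Let $A$ and $A_0$ be minimum nuclear norm completions of the same entries, and let $\Lambda$ be a certificate for $A_0$. Then $B(A,\Lambda)=B(A_0,\Lambda)=0$, so $A=A_0$ by Lemma \ref{lem:stab}. Two minimizers of $F_\lambda$ agree on $\Omega$ by strict convexity of the loss, and so they too are equal. If $\delta\ge0$, then $\oM=M$ by Lemma \ref{lem:cert}. If $\delta<0$, the preceding proof with $A=\oM$ shows that $\oM\ne M$. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:pos}(i).}
Let $X,Z$ be balanced factors of $\wM$. Put $\Delta=\wM-M$, $X_\perp=(I-UU^\top)X$, $Z_\perp=(I-VV^\top)Z$, and
\[
\varphi=\|\PO\Delta\|_\F,\qquad\xi=\tfrac12(\|X_\perp\|_\F^2+\|Z_\perp\|_\F^2)\ge\|X_\perp Z_\perp^\top\|_* .
\]
Define $J_U=Q_\circ UR_\circ^{-1}U^\top$ and $J_V=P_\circ VC_\circ^{-1}V^\top$. These matrices are idempotent, with $J_U^\top U=U$ and $J_V^\top V=V$. By \eqref{eq:anchor} their norms are at most $\delta^{-1/2}$. So are those of $I-J_U$ and $I-J_V$, since $\|I-J\|\le\|J\|$ for a nonzero idempotent $J$.

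\paragraph{Part 1.} We first bound $\varphi$ and $\xi$. With $\Lambda$ from Lemma \ref{lem:cert},
\[
\ip\Lambda\wM=\ip{U^\top X}{V^\top Z}+\ip{\Lambda_\perp}{X_\perp Z_\perp^\top}\le(\|\wM\|_*-\xi)+(1-\delta/6)\xi .
\]
Thus $\ip{\wL-\Lambda}\Delta=B(\wM,\Lambda)+B(M,\wL)\ge\delta\xi/6$. By \eqref{eq:kkt},
\[
\varphi^2+\lambda\delta\xi/6\le\ip E\Delta-\lambda\ip\Lambda\Delta\le\ip E\Delta+\lambda\sqrt{2r/\delta}\,\varphi .
\]
Let $E'=(I-J_U)E(I-J_V)^\top$. Then $U^\top E'=0$ and $E'V=0$, so $\ip{E'}\Delta=\ip{E'}{X_\perp Z_\perp^\top}\le\|E\|\xi/\delta$. The difference $E-E'=J_UE+(I-J_U)EJ_V^\top$ is supported on the never-treated rows and the first $T_0$ columns, which lie in $\Omega$. Its Frobenius norm is at most $2\sqrt r\|E\|/\delta$. Using $\|E\|\le\lambda\delta^2/12$, we obtain $\varphi^2+\lambda\delta\xi/12\le1.6\lambda\sqrt{r/\delta}\,\varphi$. Hence
\begin{equation}\label{eq:basic}
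\varphi\le2\lambda\sqrt{r/\delta},\qquad\xi\le8\lambda r/\delta^2 .
\end{equation}

\paragraph{Part 2.} Put $\widetilde X=(I-J_U)^\top X=(I-J_U)^\top X_\perp$ and $\widetilde Z=(I-J_V)^\top Z=(I-J_V)^\top Z_\perp$. Then $\widetilde X\widetilde Z^\top=(I-J_U)^\top\Delta(I-J_V)$, so
\[
\Delta-\widetilde X\widetilde Z^\top=J_U^\top\Delta+(I-J_U)^\top\Delta J_V .
\]
The right side depends only on $Q_\circ\Delta$ and $\Delta P_\circ$, whose entries are observed. Therefore
\begin{equation}\label{eq:split}
\|\Delta-\widetilde X\widetilde Z^\top\|_\F\le2\varphi/\delta .
\end{equation}
Since $\|\widetilde X\widetilde Z^\top\|_\F\le\xi/\delta$, \eqref{eq:basic} gives $\|\Delta\|_\F\le12\lambda r/\delta^3$.

\paragraph{Part 3.} Now let $\delta\ge3/4$. Put $H=\POc\Delta$, $X_1=(I-Q_\circ)\widetilde X$, $Z_1=(I-P_\circ)\widetilde Z$ and $L=(I-J_V)(I-P_\circ)$. Since $ML=0$ and $HL=H$, we have $XZ_1^\top=\Delta L=H+(\PO\Delta)L$. Also $Z_1=L^\top Z=L^\top\wL^\top X$. Hence
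\[
Z_1Z_1^\top=(I-P_\circ)\wL^\top H-(I-P_\circ)J_V^\top\wL^\top H+L^\top\wL^\top(\PO\Delta)L .
\]
The first term is strictly upper triangular. In the second, $\|(I-P_\circ)J_V^\top\|^2=\|C_\circ^{-1}-I\|\le1/3$. The third has Frobenius norm at most $4\varphi/3$. Lemma \ref{lem:tri} gives
\[
\|Z_1Z_1^\top\|_\F\le\sqrt{2/3}\,\|H\|_\F+3\varphi ,
\]
and the same bound holds for $X_1X_1^\top$ by transposition. By \eqref{eq:split} and the Cauchy--Schwarz inequality,
\[
\|H\|_\F\le\|X_1Z_1^\top\|_\F+3\varphi\le\big(\|X_1X_1^\top\|_\F\|Z_1Z_1^\top\|_\F\big)^{1/2}+3\varphi\le\sqrt{2/3}\,\|H\|_\F+6\varphi .
\]
Thus $\|\Delta\|_\F\le34\varphi\le80\lambda\sqrt r$. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:pos}(ii).}
We work on the event $K\sqrt r\|E\|\le\lambda$, where $K\ge12/\delta^2$ is chosen below. The implied constants do not depend on $K$. By part (i), $\xi\lesssim_\delta\lambda r$ and $\|\Delta\|\lesssim_\delta\lambda r$. Let $x_i^\top$ and $z_t^\top$ be the rows of $X$ and $Z$, and put
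\[
S=X^\top X+\lambda I=Z^\top Z+\lambda I .
\]

\paragraph{Part 1. Overlap of the fitted factors.}
For any vector $c$, \eqref{eq:anchor} gives
\[
\|Xc\|\le\delta^{-1/2}\|Q_\circ UU^\top Xc\|+\|X_\perp c\|\le\delta^{-1/2}\big(\|Q_\circ Xc\|+2\|X_\perp c\|\big).
\]
Since $\|X_\perp\|^2\le2\xi$, and likewise for $Z$,
\begin{equation}\label{eq:ridge}
S\lesssim_\delta r(X^\top Q_\circ X+\lambda I),\qquad S\lesssim_\delta r(Z^\top P_\circ Z+\lambda I).
\end{equation}

\paragraph{Part 2. The equation for one row.}
Fix $i$. Write $P=P_{\tau_i}$, $\epsilon=E^\top e_i=P\epsilon$, $c_i=Uu_i$ and $A_i=Z^\top PZ+\lambda I$. Row $i$ of $X=\wL Z$ reads $A_ix_i=Z^\top P(M^\top e_i+\epsilon)$. Here $M^\top e_i=M^\top c_i=ZX^\top c_i-\Delta^\top c_i$. So the vector $f_i=x_i-X^\top c_i$ satisfies
\[
A_if_i=Z^\top\epsilon-\lambda X^\top c_i-Z^\top P\Delta^\top c_i .
\]
Define
\[
\pi_i=\|S^{1/2}f_i\|,\qquad h=\|S^{-1/2}x_i\|,\qquad\eta=\|A_i^{-1/2}Z^\top\epsilon\| .
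\]
By \eqref{eq:ridge}, $S\lesssim_\delta rA_i$, and hence $\|A_i^{-1/2}X^\top\|\lesssim_\delta\sqrt r$. Also $\|A_i^{-1/2}Z^\top P\|\le1$. Therefore
\begin{equation}\label{eq:row}
\pi_i\lesssim_\delta\sqrt r\,(\eta+\lambda r\|u_i\|),\qquad h\le\|u_i\|+\pi_i/\lambda .
\end{equation}

\paragraph{Part 3. Leaving out the noise of one row.}
Let $E^{(i)}$ be $E$ with row $i$ set to zero. Let $M'$ be the estimator computed from $\PO M+E^{(i)}$, with certificate $\Lambda'$ as in \eqref{eq:kkt}. Let $\calW$ be the span of the right singular vectors of $\Lambda'$ whose singular values exceed $1/2$, and let $\Pi$ be the orthogonal projection onto $\calW$. This space contains the row space of $M'$ and is independent of $\epsilon$.

Consider the event $\|E^{(i)}\|\le\lambda\delta^2/12$, which depends only on $E^{(i)}$ and contains our working event. On it, \eqref{eq:basic} applies to $M'$. So $\Lambda'$ is the sum of a matrix of norm at most $1/4$ and a matrix of squared Frobenius norm at most $4r/\delta$. Weyl's inequality gives $\dim\calW\le64r/\delta$.

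Put $\calW^+=\calW+\mathrm{col}(V)$, and let $\zeta$ be the norm of the projection of $\epsilon$ onto $P\calW^+$. By (F2), applied conditionally on $E^{(i)}$, we may discard an event of probability at most $e^{-x}$ and assume that
\begin{equation}\label{eq:zeta}
\zeta\lesssim_\delta\sigma_{i\cdot}\sqrt{r+x}.
\end{equation}
For $w\in\calW^+$ we have $|\epsilon^\top w|\le\zeta\|Pw\|$, and $\zeta\le\|\epsilon\|\le\|E\|$. Hence every $g\in\mathbb R^T$ satisfies
\begin{equation}\label{eq:key}
|\epsilon^\top g|\le\zeta\|Pg\|+2\|E\|\,\mathrm{dist}(g,\calW^+).
\end{equation}

Put $\Gamma=\wM-M'$, $\bar Z=(I-\Pi)Z$ and $s^2=\|\PO\Gamma\|_\F^2+\lambda\|\bar Z\|_\F^2$. Subtracting the two versions of \eqref{eq:kkt} gives
\[
\|\PO\Gamma\|_\F^2+\lambda\ip{\wL-\Lambda'}\Gamma=\epsilon^\top\Gamma^\top e_i .
\]
By \eqref{eq:gap} and the definition of $\calW$,
\[
\ip{\wL-\Lambda'}\Gamma\ge B(\wM,\Lambda')\ge\tfrac12\big(\|Z\|_\F^2-\|\Lambda'Z\|_\F^2\big)\ge\tfrac38\|\bar Z\|_\F^2 .
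\]
Thus $\frac38s^2\le\epsilon^\top\Gamma^\top e_i$.

Next, $\Gamma(I-\Pi)=X\bar Z^\top$. The never-treated rows are fully observed, so $\|Q_\circ X\bar Z^\top\|_\F\le\|\PO\Gamma\|_\F$. With \eqref{eq:ridge}, this yields $\|\bar ZS^{1/2}\|_\F^2\lesssim_\delta rs^2$.

We now use \eqref{eq:key} twice. For $g=\Gamma^\top e_i$, we have $\|Pg\|\le s$ and $\|(I-\Pi)g\|=\|\bar Zx_i\|\lesssim_\delta\sqrt r\,sh$. For $g=ZA_i^{-1/2}c$ with $\|c\|=1$, we have $\|Pg\|\le1$ and $\|(I-\Pi)g\|\le\|\bar Z\|/\sqrt\lambda\le s/\lambda$. These two choices give
\begin{equation}\label{eq:loop}
s\lesssim_\delta\zeta+\sqrt r\|E\|h,\qquad\eta\le\zeta+2\|E\|s/\lambda .
\end{equation}
Combining \eqref{eq:row} and \eqref{eq:loop} with $\sqrt r\|E\|\le\lambda/K$, we find
\[
\pi_i\lesssim_\delta\sqrt r\,(\zeta+\lambda r\|u_i\|)+\pi_i/K^2 .
\]
Choose $K$, polynomial in $1/\delta$, large enough to absorb the last term. Then \eqref{eq:row}, \eqref{eq:zeta} and \eqref{eq:loop} give
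\begin{equation}\label{eq:pi}
\pi_i+s\lesssim_\delta r^{3/2}\big(\lambda\|u_i\|+\sigma_{i\cdot}\sqrt x\big).
\end{equation}

\paragraph{Part 4. One entry.}
Put $c_t'=Vv_t$, $f_t'=z_t-Z^\top c_t'$ and $\pi_t'=\|S^{1/2}f_t'\|$. By transposition, $\pi_t'$ satisfies the analogue of \eqref{eq:pi} outside an event of probability $e^{-x}$. Since $m_{it}=c_i^\top Mc_t'$,
\[
\widehat m_{it}-m_{it}=c_i^\top\Delta c_t'+f_i^\top Z^\top c_t'+c_i^\top Xf_t'+f_i^\top f_t' .
\]
The four terms are bounded in absolute value by $\|\Delta\|\|u_i\|\|v_t\|$, $\pi_i\|v_t\|$, $\|u_i\|\pi_t'$ and $\pi_i\pi_t'/\lambda$. Insert \eqref{eq:pi} and its analogue, and take a union bound over $\mathcal I$ and $\mathcal T$. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:pos}.}
By (F1), $\|E\|\lesssim\sigma\sqrt{N+T}$ with probability at least $1-2e^{-(N+T)}$. Apply Theorem \ref{thm:pos}, with $x=10\log(N+T)$ in part (ii). For the second choice of $\lambda$, we have $\sigma\sqrt x/\lambda\lesssim(N+T)^{-1/2}$. \hfill$\square$

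\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:limit}.}
(i) Let $\Pi_U$ be the block diagonal orthogonal projection whose $d$th block projects onto $\mathrm{col}(U_d)$, and define $\Pi_V$ in the same way. Both have rank at most $k=r(D+1)$. Multiplication by either one commutes with $\PO$ and fixes $M$. By uniqueness, $\oM=\Pi_U\oM\Pi_V$. We may therefore choose a certificate for $\oM$ with $\Lambda=\Pi_U\Lambda\Pi_V$, and then $\|\Lambda\|_\F\le\sqrt k$.

Put $E'=(I-\Pi_U)E(I-\Pi_V)$, $\Delta=A-\oM$, $\varphi=\|\PO\Delta\|_\F$ and $B=B(A,\Lambda)$. The matrix $\Lambda+2E'/\lambda$ is a contraction, so $\ip{E'}\Delta=\ip{E'}A\le\lambda B/2$. The matrix $E-E'$ is supported on $\Omega$ and has Frobenius norm at most $\sqrt{2k}\|E\|$. The inequality $F_\lambda(A)\le F_\lambda(\oM)$ reads
\[
\tfrac12\varphi^2+\lambda B\le\ip{E-\lambda\Lambda}\Delta\le\tfrac12\lambda B+2\lambda\sqrt k\,\varphi .
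\]
Hence $\varphi\le4\lambda\sqrt k$ and $B\le4\lambda k$. The claim follows from Lemma \ref{lem:stab} and $\|A\|\le\|M\|_*+\|\Delta\|_\F$.

(ii) Divide $1,\dots,D+1$ into maximal runs $g$ on which the slope is constant. Let $p_g$ and $q_g$ be the sums over a run, so that its slope is $\gamma_g=p_g/q_g$. Let $U^{(g)}$ be $U/\sqrt{p_g}$ with the rows outside the run set to zero, and define $V^{(g)}$ similarly.

On each run the adoption curve lies on or below its chord. This says that the staggered design restricted to the run has nonnegative margin for $U^{(g)},V^{(g)}$. Lemma \ref{lem:cert} gives a contraction on the corresponding diagonal block that is supported on $\Omega$ and maps $V^{(g)}$ to $U^{(g)}$. For a run of length one, take $U^{(g)}V^{(g)\top}$. Let $\Lambda$ be the sum of these contractions, which is again a contraction, and put
\[
A=\sum_{g,h}\kappa_{gh}U^{(g)}\Psi V^{(h)\top},\qquad\kappa_{gh}=\sqrt{q_gq_h}\,\min\{\sqrt{\gamma_g},\sqrt{\gamma_h}\}.
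\]
Block $(g,h)$ of $A$ is that of $M$ times $\min\{1,\sqrt{\gamma_h/\gamma_g}\}$, so $\PO A=\PO M$. The matrix $\kappa=(\kappa_{gh})$ is positive semidefinite, because the minimum is a positive semidefinite kernel on $(0,\infty)$. Hence $\|A\|_*=\mathrm{tr}(\kappa\otimes\Psi)=\ip\Lambda A$. So $\Lambda$ is a certificate for $A$, and $A=\oM$. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:w}.}
The column space of $W_1MW_2$ has the orthonormal basis $W_1U(U^\top W_1^2U)^{-1/2}$. By \eqref{eq:overlap}, $\|Q_\circ W_1Uc\|^2\ge7\|c\|^2$, whereas $\|(I-Q_\circ)W_1Uc\|^2\le\|c\|^2$. The rescaled $R_\circ$ is therefore at least $\frac78I$, and so is the rescaled $C_\circ$. The rescaled margin is thus at least $3/4$. Since $U^\top W_1^2U\succeq I$, row $i$ of the new basis has norm at most $(W_1)_{ii}\|u_i\|$.

Split $W_1EW_2$ into the four blocks on which the weights are constant, and apply (F1) to each. For $x\ge1$, with probability at least $1-8e^{-n_0x}$,
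\begin{equation}\label{eq:wnoise}
\|W_1EW_2\|\lesssim c_0^{-1}\sigma\sqrt{NTx/n_0}.
\end{equation}
Undoing the scaling does not increase the Frobenius norm, so the first claim follows from Theorem \ref{thm:pos}(i) with $x=1$.

The rescaled errors have scale at most $\sigma\rho_2(W_1)_{ii}$ in row $i$ and $\sigma\rho_1(W_2)_{tt}$ in column $t$. Apply Theorem \ref{thm:pos}(ii) and divide by $(W_1)_{ii}(W_2)_{tt}$. This gives
\[
|\widehat m^{\rm w}_{it}-m_{it}|\lesssim r^3\lambda\big(\|u_i\|+\sigma\rho_2\sqrt x/\lambda\big)\big(\|v_t\|+\sigma\rho_1\sqrt x/\lambda\big).
\]
For $x=10\log(N+T)$ and the stated $\lambda$, the two noise terms are $\lesssim N^{-1/2}$ and $\lesssim T^{-1/2}$. \hfill$\square$

\subsection{Proof for Section \ref{sec:inf}}

\noindent\textbf{Proof of Theorem \ref{thm:clt}.}
Constants may now depend on the bounds in the assumptions. In the unweighted case put $\rho_1=\rho_2=1$. Then \eqref{eq:anchor} and incoherence give $N_0\asymp N$ and $T_0\asymp T$. So in both cases $\rho_1^2\asymp N/N_0$ and $\rho_2^2\asymp T/T_0$. Incoherence also gives $U^\top W_1^2U\asymp I$ and $V^\top W_2^2V\asymp I$.

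From here on, $M$, $E$, $\wM$, $U$, $V$ and $\psi_{\min}$ refer to the rescaled panel. Rescaling leaves $m_{it}$ unchanged and does not decrease $\psi_{\min}$. The margin is bounded below by a positive constant, and
\[
\|u_i\|\asymp N^{-1/2},\qquad\|u_j\|\lesssim(W_1)_{jj}N^{-1/2}\ \text{ for all }j,\qquad\sigma_{i\cdot}\lesssim\sigma\rho_2\lesssim\lambda N^{-1/2}.
\]
The analogous bounds hold for columns. By (F1) and \eqref{eq:wnoise}, the working event in the proof of Theorem \ref{thm:pos}(ii) has probability tending to one. That proof gives $\|\Delta\|=O_p(\lambda)$, and it shows that $\pi_i$, $s$ and $\zeta$ are $O_p(\lambda/\sqrt N)$.

Put $\varrho=\lambda/\psi_{\min}\to0$ and $\ell=\lambda/\sqrt{NT}\asymp\sigma/\sqrt{n_0}$. Define $\omega$ and $\nu$ as we defined $\widehat\omega$ and $\widehat\nu$, with $U,V$ in place of $\widehat U,\widehat V$. Direct expansion gives
\begin{equation}\label{eq:expand}
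\check m_{it}-m_{it}=\widehat\omega^\top Ee_t+e_i^\top E\widehat\nu-\widehat\omega^\top E\widehat\nu-(e_i-\widehat\omega)^\top M(e_t-\widehat\nu).
\end{equation}

\paragraph{Part 1. The weights.}
Let $\wM_r=\widehat U\widehat\Sigma\widehat V^\top$ be the best rank $r$ approximation of $\wM$. Then $\|\wM_r-M\|=O_p(\lambda)$, and $\widehat\Sigma\succeq(\psi_{\min}/2)I$ with probability tending to one. Since $(I-UU^\top)\widehat U=(I-UU^\top)\Delta\widehat V\widehat\Sigma^{-1}$, there is an orthogonal $O$ with $\|\widehat UO-U\|=O_p(\varrho)$. The first $r$ coordinates of $f_i$ are $\widehat\Sigma^{1/2}(\widehat u_i-\widehat U^\top c_i)$, so
\begin{equation}\label{eq:top}
\|\widehat\Sigma(\widehat u_i-\widehat U^\top c_i)\|\le\pi_i=O_p(\lambda/\sqrt N).
\end{equation}
Hence $\|O^\top\widehat u_i-u_i\|=O_p(\varrho/\sqrt N)$. Because $U^\top QU\succeq\delta I$, it follows that $\|\widehat\omega-\omega\|=O_p(\varrho/\sqrt N)$ and $\|\omega\|\asymp N^{-1/2}$. The same statements hold for $\widehat\nu$ and $\nu$, with $T$ in place of $N$.

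\paragraph{Part 2. The remainders.}
We have $M^\top e_i=M^\top c_i$ and $\widehat U^\top\widehat\omega=\widehat u_i$. Therefore
\[
M^\top(e_i-\widehat\omega)=\widehat V\widehat\Sigma(\widehat U^\top c_i-\widehat u_i)+(M-\wM_r)^\top(c_i-\widehat\omega),
\]
which has norm $O_p(\lambda/\sqrt N)$ by \eqref{eq:top}. Likewise $\|M(e_t-\widehat\nu)\|=O_p(\lambda/\sqrt T)$. For all vectors $a,b$ we have $|a^\top Mb|\le\|M^\top a\|\|Mb\|/\psi_{\min}$. So the last term of \eqref{eq:expand} is $O_p(\varrho\ell)$.

Next, $\widehat\omega^\top E\widehat\nu=\omega^\top E\nu+O_p(\varrho\ell)$. The standard deviation of $\omega^\top E\nu$ is $O(\sigma/\sqrt{N_0T_0})=o(\ell)$.

Finally, write $\widehat\nu-\nu=Pg$ with $g=\widehat V\widehat\theta-V\theta$ and $\|\widehat\theta\|=O_p(T^{-1/2})$. The columns of $\widehat V\widehat\Sigma^{1/2}$ are columns of $Z$. Hence
\[
\|(I-\Pi)\widehat V\|\le\|\bar Z\|\,\|\widehat\Sigma^{-1/2}\|=O_p\big(s/\sqrt{\lambda\psi_{\min}}\big)=O_p\big(\sqrt{\varrho/N}\big).
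\]
Now \eqref{eq:key} gives
\[
|e_i^\top E(\widehat\nu-\nu)|\le\zeta\|\widehat\nu-\nu\|+2\|E\|\,\|(I-\Pi)\widehat V\|\,\|\widehat\theta\|=O_p(\sqrt\varrho\,\ell).
\]
The same bound holds for $(\widehat\omega-\omega)^\top Ee_t$ by transposition.

\paragraph{Part 3. The leading term.}
We have shown that $\check m_{it}-m_{it}=\omega^\top Ee_t+e_i^\top E\nu+o_p(\ell)$. The leading term is a linear combination of distinct original errors, with variance $\mathcal V=\sigma^2(\|W_1\omega\|^2+\|W_2\nu\|^2)$. Since
\[
\rho_1^2\|\omega\|^2\ge\|W_1\omega\|^2\ge\rho_1^2\|Q_\circ\omega\|^2\ge\rho_1^2\delta\|u_i\|^2 ,
\]
and similarly for $\nu$, we have $\mathcal V\asymp\ell^2$. Every coefficient in the combination is $O(1/n_0)$, so Lyapunov's theorem applies.

The fitted values on the $N_0\times T_0$ corner, in the original scale, have mean squared error $O_p(\lambda^2/(\rho_1^2\rho_2^2N_0T_0))=O_p(\sigma^2/n_0)$. So $\widehat\sigma/\sigma\to1$ in probability, and Part 1 gives $\widehat{\mathcal V}/\mathcal V\to1$.

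If there are no weights or $D=1$, then $W_1$ is scalar on the range of $Q$ and $W_2$ is scalar on the range of $P$. In that case $W_1\omega$ and $W_2\nu$ are the least squares weights for the original singular vectors. This gives the stated formula. \hfill$\square$

\subsection{Proof for Section \ref{sec:app}}

\noindent\textbf{Proof of Proposition \ref{prop:fe}.}
We use the Helmert transformation, familiar in panel data from Arellano and Bover (1995). Let $\mathsf H_n$ have the orthonormal columns
\[
h_j=\frac{e_1+\dots+e_{j-1}-(j-1)e_j}{\sqrt{j(j-1)}},\qquad j=2,\dots,n .
\]
Put $A^\flat=\mathsf H_N^\top A\mathsf H_T$ and $\Omega^\flat=\{(j,s)\in\Omega:j,s\ge2\}$. The set $\Omega^\flat$ is a staggered design.

An additive matrix $G$ satisfies
\begin{equation}\label{eq:add}
G_{it}=e_i^\top G\bar b+\bar a^\top Ge_t-\bar a^\top G\bar b,
\end{equation}
where $\bar a$ averages the never-treated units and $\bar b$ averages the first $T_0$ periods. Hence $\|G\|_\F\le3\sqrt{NT/(N_0T_0)}\,\|\PO G\|_\F$. In particular, the restrictions of additive matrices to $\Omega$ form a space of dimension $N+T-1$.

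For $(j,s)\in\Omega^\flat$, the matrices $h_jh_s^\top$ are orthonormal, supported on $\Omega$, and orthogonal to all additive matrices. There are $|\Omega|-(N+T-1)$ of them, so they span the orthogonal complement of that space. Thus, for every $A$,
\begin{equation}\label{eq:helm}
\PO(A-\calD A)=\mathsf H_N(\mathcal P_{\Omega^\flat}A^\flat)\mathsf H_T^\top .
\end{equation}
Minimizing over the additive effects therefore turns the loss into $\frac12\|\mathcal P_{\Omega^\flat}(Y^\flat-L^\flat)\|_\F^2$. Also $\min\{\|L\|_*:L^\flat=A\}=\|A\|_*$. It follows that $(\wM^{\rm fe})^\flat$ is exactly the estimator \eqref{eq:est} for the data $Y^\flat$ on $\Omega^\flat$.

The matrix $M^\flat$ has singular values $\Psi$ and singular vectors $\mathsf H_N^\top U$ and $\mathsf H_T^\top V$. Since $\sum_{j=2}^kh_jh_j^\top$ is the centering projection on the first $k$ coordinates, its margin is $\delta_{\rm c}$. Since $\|h_j\|_1\le2$, its incoherence parameter is at most $4\mu$. By \eqref{eq:helm}, the new noise has norm $\|E-\PO\calD E\|$, and its entries are i.i.d.\ $\mathcal N(0,\sigma^2)$ if the original ones are.

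Let $\Delta=\wM^{\rm fe}-M$. Part (i) follows from Theorem \ref{thm:neg} and $\|\Delta\|\ge\|\Delta^\flat\|$. The normal equations for the additive effects give $\calD\Delta=\calD E$. So
\[
\Delta-\calD E=(I-\calD)(\mathsf H_N\Delta^\flat\mathsf H_T^\top)=:\Theta .
\]
Part (ii) follows from Theorem \ref{thm:pos}(i) and the bound after \eqref{eq:add}.

For (iii), let $(i,t)$ be missing, so that $i>N_0$ and $t>T_0$. Write
\[
\Theta_{it}=(e_i-\bar a)^\top\Theta(e_t-\bar b)+e_i^\top\Theta\bar b+\bar a^\top\Theta e_t-\bar a^\top\Theta\bar b .
\]
In the first term both vectors sum to zero, so $\Theta$ may be replaced by $\mathsf H_N\Delta^\flat\mathsf H_T^\top$. The other terms involve only observed entries. By \eqref{eq:helm}, $\Theta$ may be replaced there by $\mathsf H_N(\mathcal P_{\Omega^\flat}\Delta^\flat)\mathsf H_T^\top$. The vectors $\mathsf H_N^\top e_i$ and $\mathsf H_N^\top\bar a$ have $\ell_1$ norm at most $2+\log(N/N_0)$, and the same holds for periods. Hence $|\Theta_{it}|\lesssim\log(eN/N_0)\log(eT/T_0)\|\Delta^\flat\|_\infty$, and Corollary \ref{cor:pos} bounds the last factor. \hfill$\square$

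\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abbe, E., Fan, J., Wang, K., and Zhong, Y. (2020). Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Annals of Statistics}, 48.
\item Agarwal, A., Dahleh, M., Shah, D., and Shen, D. (2023). Causal matrix completion. \emph{Conference on Learning Theory}.
\item Arellano, M. and Bover, O. (1995). Another look at the instrumental variable estimation of error-components models. \emph{Journal of Econometrics}, 68.
\item Arkhangelsky, D., Athey, S., Hirshberg, D., Imbens, G., and Wager, S. (2021). Synthetic difference-in-differences. \emph{American Economic Review}, 111.
\item Arveson, W. (1975). Interpolation problems in nest algebras. \emph{Journal of Functional Analysis}, 20.
\item Athey, S., Bayati, M., Doudchenko, N., Imbens, G., and Khosravi, K. (2021). Matrix completion methods for causal panel data models. \emph{Journal of the American Statistical Association}, 116.
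\item Bai, J. and Ng, S. (2021). Matrix completion, counterfactuals, and factor analysis of missing data. \emph{Journal of the American Statistical Association}, 116.
\item Bordino, A., Berrett, T., and Klopp, O. (2026). Estimation of linear functionals in multilayer panels under staggered adoption. arXiv:2607.06330.
\item Cai, T., Cai, T. T., and Zhang, A. (2016). Structured matrix completion with applications to genomic data integration. \emph{Journal of the American Statistical Association}, 111.
\item Cand\`es, E. and Plan, Y. (2010). Matrix completion with noise. \emph{Proceedings of the IEEE}, 98.
\item Capponi, A. and Stojnic, M. (2023). Causal inference (C-inf): closed form worst case typical phase transitions. arXiv:2301.00793.
\item Capponi, A. and Stojnic, M. (2024). Exact error in matrix completion: approximately low-rank structures and missing blocks. arXiv:2401.00578.
\item Chen, Y., Chi, Y., Fan, J., Ma, C., and Yan, Y. (2020). Noisy matrix completion: understanding statistical guarantees for convex relaxation via nonconvex optimization. \emph{SIAM Journal on Optimization}, 30.
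\item Choi, J. and Yuan, M. (2023). Matrix completion when missing is not at random and its applications in causal panel data models. arXiv:2308.02364.
\item Farias, V., Li, A., and Peng, T. (2021). Learning treatment effects in panels with general intervention patterns. \emph{Advances in Neural Information Processing Systems}, 34.
\item Hassibi, B., Sayed, A., and Kailath, T. (1999). \emph{Indefinite-Quadratic Estimation and Control}. SIAM.
\item Hsu, D., Kakade, S., and Zhang, T. (2012). A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electronic Communications in Probability}, 17.
\item Katsoulis, E., Moore, R., and Trent, T. (1993). Interpolation in nest algebras and applications to operator corona theorems. \emph{Journal of Operator Theory}, 29.
\item Koltchinskii, V., Lounici, K., and Tsybakov, A. (2011). Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. \emph{Annals of Statistics}, 39.
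\item Lance, E. C. (1969). Some properties of nest algebras. \emph{Proceedings of the London Mathematical Society}, 19.
\item Negahban, S. and Wainwright, M. (2012). Restricted strong convexity and weighted matrix completion: optimal bounds with noise. \emph{Journal of Machine Learning Research}, 13.
\item Salakhutdinov, R. and Srebro, N. (2010). Collaborative filtering in a non-uniform world: learning with the weighted trace norm. \emph{Advances in Neural Information Processing Systems}, 23.
\item Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\item Yan, Y. and Wainwright, M. (2024). Entrywise inference for missing panel data: a simple and instance-optimal approach. arXiv:2401.13665.
\end{list}

\end{document}
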